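\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Nonlinear Scattering with a Zero Energy Resonance]{A sharp scattering threshold for three-dimensional nonlinear Schr\"odinger equations with a zero energy resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $iu_t=Hu\pm|u|^{p-1}u$ in $H^1(\R^3)$ when $H=-\Delta+V$ has a resonance $\psi\sim|x|^{-1}$ at zero, so that the endpoint Strichartz estimate fails. For $H\ge0$ and $\frac73<p<5$ we find the exact mass below which all solutions of small kinetic energy scatter. It is infinite in the defocusing case. In the focusing case it is zero for $p<3$, infinite for $p>3$, and equal to $8\pi^2/\int\psi^4$ for $p=3$. If instead $H$ has one negative eigenvalue, every small defocusing solution resolves into a bound state and a free wave. The potential need only be bounded by $C\jx^{-2-\eps}$.
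\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A solution of a nonlinear Schr\"odinger equation scatters when dispersion weakens it so quickly that the nonlinear term has only a finite cumulative effect. For data with no spatial localization, the rate of dispersion is measured by space-time norms. In $\R^3$ the basic bound is the endpoint Strichartz estimate \cite{KT}: if $iw_t=-\Delta w+F$, then
\begin{equation}\label{eq:Str}
\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^2_tL^6_x}\les\|w(0)\|_2+\|F\|_{L^2_tL^{6/5}_x}.
\end{equation}
This paper concerns the equation
\begin{equation}\label{eq:NLS}
iu_t=Hu+\mu|u|^{p-1}u,\qquad u(0)=u_0\in H^1(\R^3),
\end{equation}
where $H=-\Delta+V$ and $\mu$ is $1$ (defocusing) or $-1$ (focusing). The potential is always real, with $|V(x)|\les\jx^{-\beta}$ for some $\beta>2$. We say that $u$ \emph{scatters} if it exists for all $t\ge0$ and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$.

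Whether \eqref{eq:Str} carries over to the continuous spectrum of $H$ depends on the space
\[
\cM=\{\psi\in L^6(\R^3):H\psi=0\}.
\]
Its elements satisfy $\psi=\Delta^{-1}V\psi$. Iterating this equation shows that $|\psi|\les\jx^{-1}$ and $|x|\psi(x)\to-\frac1{4\pi}\int V\psi$ as $|x|\to\infty$. Zero is called regular if $\cM=\{0\}$. We treat the resonant case:
\begin{enumerate}
\item[(R)] $\cM$ is spanned by one real function $\psi$, and $|x|\psi(x)\to1$ as $|x|\to\infty$.
\end{enumerate}
When $H\ge0$ this is the only alternative to regularity (see Remark~\ref{rem:R}). Under (R), a typical linear wave behaves locally like $t^{-1/2}\psi$, which is not square integrable in time.

To describe the effect on \eqref{eq:NLS}, let $M_*\in[0,\infty]$ be the supremum of all $M\ge0$ with the following property: for some $\delta>0$, every solution with
\begin{equation}\label{eq:data}
\|u_0\|_2^2\le M,\qquad\|\nabla u_0\|_2\le\delta
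\end{equation}
scatters. If $H\ge0$ and zero is regular, the usual iteration gives $M_*=\infty$ for $\frac73<p<5$ and either sign of $\mu$. A resonance changes the answer.

\begin{theorem}\label{thm:main}
Suppose that $H\ge0$ satisfies {\rm(R)}, and let $\frac73<p<5$. If $\mu=1$, then $M_*=\infty$. If $\mu=-1$, then
\[
M_*=\begin{cases}0,&p<3,\\[2pt] 8\pi^2\,\|\psi\|_4^{-4},&p=3,\\[2pt] \infty,&p>3.\end{cases}
\]
\end{theorem}

For example, $V=-3(1+|x|^2)^{-2}$ has $\psi=(1+|x|^2)^{-1/2}$, and the focusing cubic equation has $M_*=8$. Thus the cubic equation, which is mass-supercritical in $\R^3$, acquires a threshold of mass-critical type. The theorem does not decide what happens at mass exactly $M_*$.

Suppose next that $H$ has exactly one negative eigenvalue, with normalized eigenfunction $\chi>0$. Then \eqref{eq:NLS} has a family of standing wave profiles $Q_\alpha=\alpha\chi+O(|\alpha|^p)$, indexed by small $\alpha\in\mathbb C$. They are constructed in Section~\ref{sec:bound}.

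\begin{theorem}\label{thm:bound}
Suppose that $H$ satisfies {\rm(R)} and has exactly one negative eigenvalue. Let $\mu=1$ and $\frac73\le p<5$. If $\|u_0\|_{H^1}$ is sufficiently small, then $u$ is global, $\alpha(t)=\la u(t),\chi\ra$ has a modulus which converges as $t\to\infty$, and for some $u_+\in H^1$,
\[
\lim_{t\to\infty}\|u(t)-Q_{\alpha(t)}-e^{it\Delta}u_+\|_{H^1}=0.
\]
If $H$ has no negative eigenvalue, the same limit holds with $Q_{\alpha(t)}$ omitted.
\end{theorem}

The asymptotic stability of small standing waves was first proved for localized data in \cite{SW} and \cite{PW}. Gustafson, Nakanishi and Tsai \cite{GNT} obtained it in $H^1(\R^3)$ for one eigenvalue and both signs of $\mu$, together with information on the phase of $\alpha(t)$ which we do not recover. Later work allows several eigenvalues \cite{CM} or larger data \cite{Ho,Na}. All of these results rest on the dispersive estimates for a regular threshold. Theorem~\ref{thm:bound} gives the decomposition of \cite{GNT} in the resonant defocusing case. We know of no earlier scattering or asymptotic stability theorem in $H^1(\R^3)$ that permits a resonance. In one dimension, threshold resonances are treated in \cite{CP,Po}, and nonlinear bound states bifurcating from them are constructed in \cite{TW}.

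The linear theory is well developed. The $t^{-1/2}$ term was identified by Jensen and Kato \cite{JK}, and its pointwise form is described in \cite{ES,Ya,Be}. In particular, the continuous part of $e^{-itH}$ maps $L^{3/2,1}$ to $L^{3,\infty}$ with norm $O(|t|^{-1/2})$ \cite{Ya,Be}. That bound is suited to a conventional iteration when $p\ge3$ and the data are small in $H^1$. An iteration cannot detect the sign of $\mu$, however, so by Theorem~\ref{thm:main} it can reach neither $p<3$ nor the cubic equation at large mass.

Our proof uses the sign of the resolvent's singularity. The singular part of $(H-\lambda-i0)^{-1}$ is imaginary for $\lambda>0$ and positive for $\lambda<0$. Positive frequencies radiate, and are controlled by the mass. Negative frequencies stay near the potential, and obey a one-sided inequality. In the defocusing case this inequality closes by itself. In the focusing cubic case it closes when combined with a sharp Gagliardo--Nirenberg inequality, as in Weinstein's mass-critical theorem \cite{We}.

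The closest precedent is due to Harrop-Griffiths, Killip and Vi\c san \cite{HKV}. They use a sign property of the retarded kernel to prove scattering for the defocusing cubic equation on the line with its nonlinearity concentrated at a point. That equation, and its three-dimensional counterpart \cite{CFNT}, are the natural models for \eqref{eq:NLS} at large scales. We do not pass to such a limit.

Section~\ref{sec:reduction} states the linear estimates on which both theorems depend. Section~\ref{sec:resolvent} analyzes the resolvent, and Section~\ref{sec:linear} proves the main linear estimate. The sharp inequalities are derived in Section~\ref{sec:sharp}. The last two sections prove Theorems~\ref{thm:main} and~\ref{thm:bound}.

\section{Reduction to a Linear Estimate}\label{sec:reduction}

Condition (R) is assumed from now on. We write $\la f,g\ra=\int f\bar g$, and $L^aL^b$ means $L^a_tL^b_x$ on $t>0$. The operator $H$ has no eigenvalues in $[0,\infty)$. Let $P_c$ be the projection away from its finitely many negative eigenvalues.

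Fix a large $c\ge\|V\|_\infty+2$ and put $\Lambda=(c+H)^{1/2}$. By a Neumann series, $(c+\tau+H)^{-1}$ has norm $O((c+\tau)^{-1})$, $\tau\ge0$, on each $L^s$ and on $\jx^2L^2$. Hence $\nabla\Lambda^{-2}$ is bounded on these spaces. The formula
\[
\Lambda-(c-\Delta)^{1/2}=\frac1\pi\int_0^\infty\tau^{1/2}(c+\tau-\Delta)^{-1}V(c+\tau+H)^{-1}\,d\tau
\]
shows that $\|\Lambda f\|_s\approx\|f\|_{W^{1,s}}$ for $1<s<\infty$.

Since $V$ is bounded, $e^{-itH}$ satisfies Strichartz estimates on bounded time intervals, and the standard local theory \cite[Chapter 4]{Ca} applies. Equation \eqref{eq:NLS} has a unique maximal solution in $C_tH^1\cap L^2_{t,\rm loc}W^{1,6}$, which continues while its $H^1$ norm is bounded. It conserves the mass $\|u\|_2^2$ and the energy
\[
\cE(u)=\tfrac12\hh(u)+\tfrac{\mu}{p+1}\|u\|_{p+1}^{p+1},\qquad \hh(u)=\int|\nabla u|^2+V|u|^2 .
\]

Set $\rho=-V\psi/4\pi$, so that $\int\rho=1$ and $\psi=\rho*|x|^{-1}$. For a bounded function $f$ on $[0,\infty)$, define
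\[
\Psi[f]=\rho*\frac{f(|x|)}{|x|}.
\]
Then $\Psi[1]=\psi$ and $|\Psi[f]|\les\|f\|_\infty\jx^{-1}$. The following theorem replaces \eqref{eq:Str}.

\begin{theorem}\label{thm:linear}
Let $u=P_cu$ be bounded and continuous from $[0,\infty)$ to $H^1$. Suppose that $iu_t=Hu+F$, with $F\in L^2L^{6/5}$ and $\la F,u\ra\in L^1(0,\infty)$. Put
\[
D=\|u\|_{L^\infty L^2}+\|F\|_{L^2L^{6/5}},\qquad J=\Re\int_0^\infty\la F,u\ra\,dt,
\]
and $J_-=\max(-J,0)$. For every $\gamma\in(0,\frac12)$ there is a decomposition
\[
u(t)=\Psi[f(t,\cdot)]+h(t)+g(t),\qquad|h(t,x)|\le b(t)\jx^{-1},
\]
with $f(t,\cdot)$ bounded and $C^1$, such that
\begin{gather}
8\pi(1-\gamma)\int_0^\infty\|\partial_rf(t,\cdot)\|_{L^2(0,\infty)}^2\,dt+J\le C_\gamma D^2,\label{eq:key}\\
\|b\|_{L^4}\le C_\gamma D,\qquad\|g\|_{L^2L^6}\le C_\gamma D+C\gamma J_-^{1/2}.\label{eq:bg}
\end{gather}
Here $C$ depends only on $V$, and $C_\gamma$ only on $V$ and $\gamma$. Moreover, there is a scalar function $q(t)$ with
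\begin{equation}\label{eq:local}
\|\jx^{-2}(u-q\psi)\|_{L^2L^2}\les D+J_-^{1/2},
\end{equation}
and $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\infty$.
\end{theorem}

The theorem will be used together with H\"older's inequality in the form
\begin{equation}\label{eq:Holder}
\|Wg\|_{6/5}^2\le\|W\|_{3/2}\int W|g|^2,\qquad W\ge0.
\end{equation}
If $F=Wu$ and $W\ge0$ is small in $L^\infty L^{3/2}$, then $\|F\|_{L^2L^{6/5}}^2$ is at most a small multiple of $J$. In that case \eqref{eq:key} bounds $J$ by the mass.

Derivatives are easier to control, because a factor of $H$ cancels the resonance.

\begin{lemma}\label{lem:deriv}
Let $u=P_cu\in C([0,\infty);H^1)$ solve $iu_t=Hu+F$ with $F\in L^2_{\rm loc}W^{1,6/5}$. Put $Z=H\Lambda^{-1}u$, so that
\begin{equation}\label{eq:split}
u=\Lambda^{-1}Z+c\Lambda^{-2}u.
\end{equation}
Uniformly in $T>0$,
\begin{equation}\label{eq:Z}
\|Z\|_{L^2(0,T;L^6)}\les\|u(0)\|_{H^1}+\|F\|_{L^2(0,T;W^{1,6/5})}.
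\end{equation}
If $F\in L^2W^{1,6/5}$ and $e^{-it\Delta}u(t)$ converges in $L^2$, then it converges in $H^1$.
\end{lemma}

\section{The Resolvent Near a Resonance}\label{sec:resolvent}

For $\Im z\ge0$, let $k=\sqrt z$ lie in the closed first quadrant. The free resolvent $R_0(z)=(-\Delta-z)^{-1}$ is convolution with $e^{ik|x|}/4\pi|x|$. Write $V=Uv^2$ with $v=|V|^{1/2}$ and $U=\pm1$, and set
\[
\Gamma(z)=U+vR_0(z)v,\qquad\varphi=Uv\psi.
\]
Note that $v\in L^3$. The operator $vR_0(z)v$ is Hilbert--Schmidt on $L^2$, and is norm continuous in $z$ by dominated convergence. If $\Gamma(0)y=0$, then $\psi_1=-R_0(0)vy$ belongs to $\cM$ and $y=Uv\psi_1$. Thus $\Gamma(0)$ is a self-adjoint Fredholm operator whose kernel is spanned by $\varphi$.

We split off this kernel and find the remaining coefficient by pairing with $\varphi$. Reductions of this kind are standard in threshold analysis; see \cite{JK,JN} and \cite[Section 6]{Go}.

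\begin{lemma}\label{lem:threshold}
For every $\gamma\in(0,\frac12)$ there is $\lambda_0\in(0,\frac12)$ with the following property. If $|z|\le2\lambda_0$, $\Im z>0$, and $y=a\varphi+y^\perp$ with $y^\perp\perp\varphi$, then
\begin{gather}
\|y^\perp\|_2\le C\|\Gamma(z)y\|_2+\gamma|k|^{1/2}|a|,\label{eq:perp}\\
\big|\la\Gamma(z)y,y\ra-4\pi ik|a|^2\big|\le\gamma|k||a|^2+C\|\Gamma(z)y\|_2^2,\label{eq:form}\\
|k|\,\|y\|_2\le C\|\Gamma(z)y\|_2.\label{eq:inv}
\end{gather}
\end{lemma}

\begin{proof}
Put $E=\Gamma(z)-\Gamma(0)$, so that $\|E\|\to0$ as $z\to0$. Since $|e^{ikr}-1|\le\min(2,|k|r)$,
\begin{equation}\label{eq:diff}
|(R_0(z)-R_0(0))V\psi|\les\min(|k|,\jx^{-1})\le|k|^\sigma\jx^{\sigma-1},\qquad0\le\sigma\le1.
\end{equation}
Take $\frac12<\sigma<\min(1,\frac{\beta-1}2)$. Then $v\jx^{\sigma-1}\in L^2$, and hence $\|E\varphi\|_2=\|E^*\varphi\|_2=o(|k|^{1/2})$. Dominated convergence also gives
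\[
\la E\varphi,\varphi\ra=\frac{ik}{4\pi}\Big(\int V\psi\Big)^2+o(|k|)=4\pi ik+o(|k|).
\]
We have $\Gamma(0)y^\perp=\Gamma(z)y-aE\varphi-Ey^\perp$, and $\Gamma(0)$ is bounded below on $\varphi^\perp$. This proves \eqref{eq:perp}, with $o(1)$ in place of $\gamma$. It follows that
\begin{align*}
\la\Gamma(z)y,\varphi\ra&=a\la E\varphi,\varphi\ra+\la y^\perp,E^*\varphi\ra\\
&=4\pi ika+o(|k|)|a|+o(|k|^{1/2})\|\Gamma(z)y\|_2.
\end{align*}
Therefore $|k||a|\les\|\Gamma(z)y\|_2$, which gives \eqref{eq:inv}. To obtain \eqref{eq:form}, insert the last display and \eqref{eq:perp} into $\la\Gamma(z)y,y\ra=\bar a\la\Gamma(z)y,\varphi\ra+\la\Gamma(z)y,y^\perp\ra$.
\end{proof}

At positive energies we use the limiting absorption principle \cite{Ag,JK}. For $\sigma>\frac12$ and $\lambda_0>0$, the operators $\jx^{-\sigma}(H-z)^{-1}\jx^{-\sigma}$ are uniformly bounded on $L^2$ in the region $\Re z\ge\lambda_0$, $\Im z>0$. The same is then true of $\Gamma(z)^{-1}=U-Uv(H-z)^{-1}vU$.

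For functions on $t>0$, write $\hat u(z)=\int_0^\infty e^{izt}u(t)\,dt$, where $z=\lambda+i\eps$. Plancherel's identity in $\lambda$ holds with the weight $e^{-2\eps t}$.

\begin{lemma}\label{lem:away}
Let $u=P_cu$ be bounded and continuous in $L^2$, and let $iu_t=Hu+F$ with $F\in L^2L^{6/5}$. Put $D_0=\|u(0)\|_2+\|F\|_{L^2L^{6/5}}$ and $y=Uvu$. Let $w$ solve $iw_t=-\Delta w+F$ with $w(0)=u(0)$. Then, for $0<\eps\le1$,
\begin{gather}
\hat u-\hat w=-R_0(z)v\hat y,\qquad\Gamma(z)\hat y=v\hat w,\label{eq:BS}\\
\int_\R\|v\hat w\|_2^2\,d\lambda\les D_0^2,\qquad\int_{|\lambda|\ge\lambda_0}\|\hat y\|_2^2\,d\lambda\le C(\lambda_0)D_0^2.\label{eq:away}
\end{gather}
\end{lemma}

\begin{proof}
The function $u-w$ solves the free equation with zero data and forcing $Vu=vy$. This gives \eqref{eq:BS}. The bound for $v\hat w$ follows from \eqref{eq:Str}, and it implies the bound for $\hat y$ on $\lambda\ge\lambda_0$. For $\lambda\le-\lambda_0$, use
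\[
\hat u=-(H-z)^{-1}P_c\big(iu(0)+\hat F\big).
\]
In this region $(H-z)^{-1}P_c$ has norm at most $|\lambda|^{-1}$ on $L^2$, and is uniformly bounded from $H^{-1}$ to $L^2$. Since $L^{6/5}\subset H^{-1}$, Plancherel's identity completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deriv}]
Set $F=0$ after time $T$, and continue $u$ by the linear flow. Both $\zeta=\Lambda u$ and $Z=(1-c\Lambda^{-2})\zeta$ satisfy the hypotheses of Lemma~\ref{lem:away}. In each case $D_0$ is controlled by the right side of \eqref{eq:Z}. Fix $\lambda_0$ from Lemma~\ref{lem:threshold}, and let $\eps\le\lambda_0$.

The region $|\lambda|\ge\lambda_0$ in $\int\|v\hat Z\|_2^2\,d\lambda$ is controlled by \eqref{eq:away}. For $|\lambda|\le\lambda_0$, the equation $(H-z)\hat\zeta=-i\zeta(0)-\Lambda\hat F$ gives
\[
\hat Z=\frac z{z+c}\,\hat\zeta-\frac c{z+c}\,\Lambda^{-2}\big(i\zeta(0)+\Lambda\hat F\big).
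\]
By \eqref{eq:inv}, \eqref{eq:BS} and \eqref{eq:away}, the integral of $|z|\|v\hat\zeta\|_2^2$ over this interval is $O(D_0^2)$. The other term is controlled by Plancherel's identity in $H^{-1}$. Letting $\eps\to0$, we obtain $\|vZ\|_{L^2L^2}\les D_0$. Thus $Z$ solves the free equation with forcing in $L^2L^{6/5}$, and \eqref{eq:Str} gives \eqref{eq:Z}.

If $F\in L^2W^{1,6/5}$, we may let $T\to\infty$. Then $e^{-it\Delta}Z(t)$ converges in $L^2$. In particular, $Z(t)$ can be approximated in $L^2$, uniformly in $t$, by families that are bounded in $H^1$. By \eqref{eq:split}, $u(t)$ can be uniformly approximated in $H^1$ by families that are bounded in $H^2$. Convergence of $e^{-it\Delta}u(t)$ in $L^2$ therefore implies convergence in $H^1$.
\end{proof}

\section{Proof of the Linear Estimate}\label{sec:linear}

We now prove Theorem~\ref{thm:linear}. Let $w$ and $y$ be as in Lemma~\ref{lem:away}, and take $\lambda_0$ from Lemma~\ref{lem:threshold}. Let $0<\eps\le\lambda_0$. No constant below depends on $\eps$.

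The starting point is the identity
\[
i\frac d{dt}\la w,u\ra=\la F,u\ra-\la w,Vu\ra-\la w,F\ra.
\]
It is justified by regularization in $x$, since both functions lie in $L^2_{\rm loc}L^6$ and solve the free equation with forcing in $L^2_{\rm loc}L^{6/5}$. Multiply by $e^{-2\eps t}$ and integrate. By \eqref{eq:Str}, the left side and the last term contribute $O(D^2)$. Since $\la w,Vu\ra=\la vw,y\ra$, we obtain from \eqref{eq:BS} that
\begin{equation}\label{eq:Re}
\frac1{2\pi}\int_\R\Re\la\Gamma(z)\hat y,\hat y\ra\,d\lambda=J_\eps+O(D^2),
\end{equation}
where $J_\eps=\Re\int_0^\infty e^{-2\eps t}\la F,u\ra\,dt$. The imaginary part is nonnegative:
\[
\Im\la\Gamma(z)\hat y,\hat y\ra=\eps\|R_0(z)v\hat y\|_2^2=\eps\|\hat u-\hat w\|_2^2.
\]
Consequently
\begin{equation}\label{eq:Im}
\frac1{2\pi}\int_\R\Im\la\Gamma(z)\hat y,\hat y\ra\,d\lambda=\eps\int_0^\infty e^{-2\eps t}\|u-w\|_2^2\,dt\les D^2.
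\end{equation}

For $|\lambda|\le\lambda_0$, write $\hat y(z)=a(z)\varphi+y^\perp(z)$ and define
\[
X_+=\frac1{2\pi}\int_0^{\lambda_0}|k||a|^2\,d\lambda,\qquad X_-=\frac1{2\pi}\int_{-\lambda_0}^0(\Im k)|a|^2\,d\lambda.
\]
When $\lambda>0$ we have $|k|\le\sqrt2\Re k$. The imaginary part of \eqref{eq:form}, together with \eqref{eq:Im} and \eqref{eq:away}, gives
\begin{equation}\label{eq:Xplus}
X_+\les D^2.
\end{equation}
When $\lambda<0$ we have $|\lambda|^{1/2}\le\Im k$ and $|k|\le\sqrt2\Im k$. For every $\lambda$, $\Re(4\pi ik)=-4\pi\Im k\le0$. The region $|\lambda|\ge\lambda_0$ contributes at most $C_\gamma D^2$ to \eqref{eq:Re}, by \eqref{eq:away}. The real part of \eqref{eq:form} therefore gives
\[
J_\eps\le-4\pi X_-+\gamma(\sqrt2X_-+X_+)+C_\gamma D^2,
\]
and so
\begin{equation}\label{eq:Xminus}
4\pi(1-\gamma)X_-+J_\eps\le C_\gamma D^2.
\end{equation}

It remains to translate these bounds into physical space. Define $y_\eps\in L^2(\R\times\R^3)$ by requiring its Fourier transform in time to be $y^\perp(z)$ for $|\lambda|\le\lambda_0$, and $\hat y(z)$ otherwise. From \eqref{eq:perp}, \eqref{eq:away}, \eqref{eq:Xplus} and \eqref{eq:Xminus},
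\begin{equation}\label{eq:yeps}
\|y_\eps\|_{L^2(\R\times\R^3)}\le C_\gamma D+C\gamma(J_\eps)_-^{1/2}.
\end{equation}
Since $-R_0(z)V\psi=\Psi[e^{ikr}]$, the first identity in \eqref{eq:BS} reads
\begin{equation}\label{eq:decomp}
e^{-\eps t}(u-w)(t)=\Psi[f_\eps(t,\cdot)]+g_\eps(t),\qquad t>0,
\end{equation}
where
\begin{align*}
f_\eps(t,r)&=\frac1{2\pi}\int_{-\lambda_0}^{\lambda_0}e^{-i\lambda t+ikr}a(z)\,d\lambda,\\
g_\eps(t)&=-i\int_{-\infty}^te^{-\eps(t-\tau)}e^{i(t-\tau)\Delta}vy_\eps(\tau)\,d\tau.
\end{align*}
The function $e^{-\eps|t|}$ is the Fourier transform of a probability measure. Hence $g_\eps$ is an average of undamped Duhamel integrals, each conjugated by a modulation in time. Estimate \eqref{eq:Str} gives $\|g_\eps\|_{L^2L^6}\les\|y_\eps\|_{L^2(\R\times\R^3)}$.

As $\eps\to0$ we have $J_\eps\to J$. The functions $a(\cdot+i\eps)$ are therefore bounded in $L^2([-\lambda_0,\lambda_0],|\lambda|^{1/2}d\lambda)$. Pass to a sequence along which they converge weakly to a limit $\hat q$, and extend $\hat q$ by zero. Because $|\lambda|^{-1/2}$ is locally integrable, $f_\eps$ converges pointwise and boundedly to $f_++f_-$, where
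\begin{align*}
f_+(t,r)&=\frac1{2\pi}\int_0^{\lambda_0}e^{-i\lambda t+i\sqrt\lambda\,r}\hat q(\lambda)\,d\lambda,\\
f_-(t,r)&=\frac1{2\pi}\int_{-\lambda_0}^0e^{-i\lambda t-\sqrt{|\lambda|}\,r}\hat q(\lambda)\,d\lambda.
\end{align*}
Take $f=f_-$, $h=\Psi[f_+]$ and $g=u-\Psi[f]-h$. The bound for $g$ in \eqref{eq:bg} follows from \eqref{eq:decomp}, \eqref{eq:yeps}, \eqref{eq:Str} and Fatou's lemma.

The substitution $\lambda=\xi^2$ shows that $f_+$ solves the free Schr\"odinger equation on the line. Its squared $L^2$ norm is a constant times $\int_0^{\lambda_0}\lambda^{1/2}|\hat q|^2\,d\lambda$, which is $O(D^2)$ by \eqref{eq:Xplus}. The one-dimensional $L^4_tL^\infty_r$ Strichartz estimate \cite{KT} gives the bound for $b(t)=C\|f_+(t,\cdot)\|_\infty$.

For $f_-$, Plancherel's identity gives
\[
\int_\R\int_0^\infty|\partial_rf_-|^2\,dr\,dt=\frac1{4\pi}\int_{-\lambda_0}^0|\lambda|^{1/2}|\hat q|^2\,d\lambda\le\frac12\liminf X_-.
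\]
Thus \eqref{eq:key} follows from \eqref{eq:Xminus}.

For the last two assertions, fix $\gamma=\frac14$ and let $q(t)=f_+(t,0)+f_-(t,0)$. Then $\|q\|_{\dot H^{1/4}(\R)}\les D+J_-^{1/2}$. By \eqref{eq:diff} with $\sigma=\frac12$, the Fourier transform in time of $\Psi[f_++f_-]-q\psi$ is bounded by $C|\lambda|^{1/4}|\hat q(\lambda)|\jx^{-1/2}$. This and the bound for $g$ prove \eqref{eq:local}.

Along our sequence, $y_\eps$ converges pointwise to $y-q\varphi$ for $t>0$. Hence $Vu-qV\psi\in L^2L^{6/5}$. By \eqref{eq:Str}, the only part of the Duhamel integral for $e^{-it\Delta}u(t)$ whose convergence is in question is the one containing $qV\psi$. The spatial Fourier transform of $V\psi$ is bounded, so polar coordinates give
\[
\Big\|\int_S^Te^{-it\Delta}q(t)V\psi\,dt\Big\|_2^2\les\int_{\R^3}\big|(\mathbf 1_{[S,T]}q)^\wedge(|\xi|^2)\big|^2\,d\xi\les\|\mathbf 1_{[S,T]}q\|_{\dot H^{1/4}}^2.
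\]
Indicator functions of intervals are uniformly bounded multipliers on $\dot H^{1/4}(\R)$, because $|\lambda|^{1/2}$ is an $A_2$ weight. Test functions are dense in that space, so the right side tends to zero as $S\to\infty$, uniformly in $T>S$. This completes the proof of Theorem~\ref{thm:linear}.\qed

\section{Sharp Inequalities at Low Energy}\label{sec:sharp}

Write $m_*=8\pi^2\|\psi\|_4^{-4}$. This constant enters twice, both times through the inequality $|f(0)|^2\le2\|f\|_2\|f'\|_2$ on a half-line. The first application controls the energy.

\begin{lemma}\label{lem:static}
Suppose that $H\ge0$, and let $\gamma>0$. Every $u\in H^1$ satisfies
\begin{gather}
\|\nabla u\|_2^2\les\hh(u)+\|u\|_2\,\hh(u)^{1/2},\label{eq:grad}\\
\|u\|_4^2\le\Big((1+\gamma)(2/m_*)^{1/2}\|u\|_2+C_\gamma\|u\|_3\Big)\hh(u)^{1/2}.\label{eq:static}
\end{gather}
\end{lemma}

\begin{proof}
On $\dot H^1$, the form $\hh$ is a nonnegative compact perturbation of the Dirichlet form, and its null space is $\cM$. Since $\hh(|\psi|)=0$, we have $\psi\ge0$. Harnack's inequality gives $\psi>0$. Integration by parts then yields the ground state representation
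\begin{equation}\label{eq:gs}
\hh(u)=\int\psi^2|\nabla(u/\psi)|^2.
\end{equation}
Choose $R$ so that $(1+\gamma)|x|^2\psi^2\ge1$ for $|x|\ge R$. Let $f(r)$ be the mean of $u/\psi$ over the sphere $|x|=r$. Then
\[
4\pi\int_R^\infty|f|^2\,dr\le(1+\gamma)\|u\|_2^2,\qquad4\pi\int_R^\infty|f'|^2\,dr\le(1+\gamma)\hh(u),
\]
and hence $|f(R)|^2\le\frac{1+\gamma}{2\pi}\|u\|_2\hh(u)^{1/2}$.

The function $g=u-f(R)\psi$ lies in the closed hyperplane of $\dot H^1$ on which $g/\psi$ has mean zero over $|x|=R$. This hyperplane does not contain $\psi$, so $\hh$ is coercive on it. Thus $\|\nabla g\|_2^2\le C_\gamma\hh(g)=C_\gamma\hh(u)$, which proves \eqref{eq:grad}. Next,
\[
\|u\|_4^2=\|u(f(R)\psi+g)\|_2\le|f(R)|\|\psi\|_4\|u\|_4+\|u\|_3\|g\|_6.
\]
It follows that $\|u\|_4^2\le|f(R)|^2\|\psi\|_4^2+2\|u\|_3\|g\|_6$. Since $\|\psi\|_4^2/2\pi=(2/m_*)^{1/2}$, this proves \eqref{eq:static}.
\end{proof}

\begin{remark}\label{rem:R}
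If $H\ge0$ and $\cM\ne\{0\}$, then (R) is automatic. The argument above shows that a nonzero real element of $\cM$ has no zeros. Hence $\cM$ is spanned by one positive function $\psi$. For $0<\sigma<\beta-2$, the function $s=|x|^{-1}+|x|^{-1-\sigma}$ satisfies $Hs\le0$ outside a large ball. For small $\eps>0$, the function $(\eps s-\psi)_+$, extended by zero inside the ball, has $\hh\le0$. It therefore belongs to $\cM$, and must vanish. Thus $\psi\gtrsim\jx^{-1}$.
\end{remark}

The second inequality is adapted to Theorem~\ref{thm:linear}. Its leading term involves only the component $f$, whose kinetic energy is integrable in time. We do not have a bound for the mass of $f$, so part of the proof consists of recovering one from the mass of $u$.

\begin{lemma}\label{lem:GN}
Given $M,\gamma>0$, there are $\delta_0,C_1>0$ with the following property. Suppose that $\|u\|_2^2\le M$ and $\|\nabla u\|_2\le\delta_0$. Suppose also that $u=\Psi[f]+h+g$, where $f$ is bounded and $C^1$, $f'\in L^2(0,\infty)$, $|h|\le b\jx^{-1}$ and $g\in L^6$. Then
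\begin{equation}\label{eq:GN}
\|u\|_4^4\le8\pi(1+\gamma)\frac M{m_*}\|f'\|_2^2+C_1\big(b^4+\|g\|_6^2\big).
\end{equation}
Moreover, for $4\le s\le6$,
\begin{equation}\label{eq:GNs}
\|u\|_s^4\le C_1\big(\|f'\|_2^2+b^4+\|g\|_6^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi(x)=f(|x|)/|x|$ and $\Phi_1=\Phi-f(0)/|x|$. The Hardy and Sobolev inequalities give $\|\Phi_1\|_6\les\|\nabla\Phi_1\|_2\les\|f'\|_2$. Therefore
\begin{equation}\label{eq:core}
u=f(0)\psi+h+g_1,\qquad\|g_1\|_6\les\|f'\|_2+\|g\|_6,
\end{equation}
where $g_1=g+\rho*\Phi_1$. Restricting to a fixed ball on which $\psi\not\equiv0$ gives
\begin{equation}\label{eq:f0}
|f(0)|\les\|u\|_4+b+\|g_1\|_6.
\end{equation}

Suppose that \eqref{eq:GN} fails for $\delta_0=1/n$ and $C_1=n$, for every $n$. We suppress the index and write $a=\|u\|_4>0$. Along the sequence of counterexamples, $a\to0$ and $\|u\|_3\to0$, while
\begin{equation}\label{eq:contra}
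b=o(a),\qquad\|g\|_6=o(a^2),\qquad(1+\gamma)\frac{M\|\psi\|_4^4}{\pi}\|f'\|_2^2\le a^4.
\end{equation}
Thus $\|g_1\|_6=O(a^2)$ and $f(0)=O(a)$. Multiplying \eqref{eq:core} by $u$ and taking the $L^2$ norm gives
\[
a^2\le a\big(|f(0)|\|\psi\|_4+Cb\big)+\|u\|_3\|g_1\|_6.
\]
Hence
\begin{equation}\label{eq:lower}
|f(0)|\,\|\psi\|_4\ge(1-o(1))a.
\end{equation}

Fix $K>1$. Let $L=K/a^2$, and let $B_L$ be the ball of radius $L$ about the origin. Then
\[
\|h\|_{L^2(B_L)}+\|g\|_{L^2(B_L)}\les bL^{1/2}+L\|g\|_6=o(1).
\]
Treating $f(0)/|x|$ and $\Phi_1$ separately, we also have
\begin{align*}
\|\Phi(\cdot-x')-\Phi\|_{L^2(B_L)}&\les|f(0)|\min(|x'|,L)^{1/2}+\|f'\|_2\min(|x'|,L)\\
&\les\min(a^2|x'|,K)^{1/2}+\min(a^2|x'|,K).
\end{align*}
Integrate against $|\rho(x')|$. Since $\int\rho=1$, dominated convergence gives $\|\Psi[f]-\Phi\|_{L^2(B_L)}=o(1)$. We conclude that
\[
4\pi\int_0^L|f|^2\,dr=\|\Phi\|_{L^2(B_L)}^2\le M+o(1).
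\]
It follows that
\begin{align*}
|f(0)|^2&\le\frac1L\int_0^L|f|^2\,dr+2\|f\|_{L^2(0,L)}\|f'\|_2\\
&\le\Big(\frac M{4\pi K}+\frac1{(1+\gamma)^{1/2}\|\psi\|_4^2}+o(1)\Big)a^2,
\end{align*}
where the last step uses \eqref{eq:contra}. For large $K$ this contradicts \eqref{eq:lower}, and \eqref{eq:GN} is proved.

Let $X=\|f'\|_2^2+b^4+\|g\|_6^2$. If $X\le1$, then \eqref{eq:GN}, \eqref{eq:core} and \eqref{eq:f0} give $\|u\|_6\les X^{1/4}$. If $X\ge1$, the same bound follows from $\|u\|_6\les\delta_0$. Interpolation gives \eqref{eq:GNs}, after increasing $C_1$.
\end{proof}

\section{Proof of the Threshold Theorem}\label{sec:threshold}

Assume that $H\ge0$, so that $P_c=I$. We begin with the scattering statements in Theorem~\ref{thm:main}. Let $M<\infty$ be arbitrary if $\mu=1$ or $p>3$, and let $M<m_*$ if $\mu=-1$ and $p=3$. Constants may depend on $M$. Suppose that $u_0$ satisfies \eqref{eq:data}.

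There are $c_0,h_0>0$ such that $\cE(u)\ge c_0\hh(u)$ whenever $\|u\|_2^2\le M$ and $\hh(u)\le h_0$. This is clear for $\mu=1$. For $p=3$ it follows from \eqref{eq:static} with small $\gamma$, because \eqref{eq:grad} makes $\|u\|_3$ small. For $p>3$, Lemma~\ref{lem:static} and the Sobolev inequality give $\|u\|_{p+1}\les\hh(u)^{1/4}$, which suffices.

Both $\hh(u_0)$ and $\cE(u_0)$ tend to zero with $\delta$. By conservation of energy, continuity, and \eqref{eq:grad}, the solution is global and $\sup_t\|\nabla u(t)\|_2\to0$ as $\delta\to0$. Since $2<\frac32(p-1)<6$,
\[
\nu:=\sup_t\big\||u(t)|^{p-1}\big\|_{3/2}\to0\quad\text{as }\delta\to0.
\]

For $T<\infty$, put
\[
A=A(T)=\int_0^T\|u\|_{p+1}^{p+1}\,dt.
\]
Apply Theorem~\ref{thm:linear} to the function that equals $u$ on $[0,T]$ and follows the linear flow afterwards. Then $J=\mu A$, and \eqref{eq:Holder} gives
\begin{equation}\label{eq:D}
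D^2\les M+\nu A.
\end{equation}
If $\mu=1$, then \eqref{eq:key} gives $A\les M+\nu A$. Hence $A\les M$ when $\delta$ is small.

If $\mu=-1$, there are $\theta<1$ and $C_1$ such that, for small $\delta$ and almost every $t\le T$,
\[
\|u\|_{p+1}^{p+1}\le8\pi\theta\|\partial_rf\|_2^2+C_1\big(b^4+\|g\|_6^2\big).
\]
For $p=3$ this is \eqref{eq:GN}, and it is here that we need $M<m_*$. For $p>3$ it follows from \eqref{eq:GNs} and the smallness of $\|u\|_{p+1}^{p-3}$. The constants $\theta$ and $C_1$ do not depend on the parameter $\gamma$ in Theorem~\ref{thm:linear}. Integrating in time and using \eqref{eq:key} and \eqref{eq:bg}, we obtain
\[
A\le\Big(\frac\theta{1-\gamma}+CC_1\gamma^2\Big)A+C_\gamma'(D^2+D^4).
\]
Fix $\gamma$ so that the coefficient of $A$ is less than one. By \eqref{eq:D},
\[
A\le C_2(1+\nu^2A^2),
\]
with $C_2$ independent of $T$ and $\delta$. If $2C_2\nu<1$, the continuous function $A(T)$ starts at zero and never takes the value $2C_2$. So $A(T)$ is bounded in this case as well.

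We now know that $F=\mu|u|^{p-1}u$ belongs to $L^2L^{6/5}$ and that $\la F,u\ra\in L^1$. Theorem~\ref{thm:linear}, applied to $u$ itself, shows that $e^{-it\Delta}u(t)$ converges in $L^2$. Next, use \eqref{eq:split} and the boundedness of $\nabla\Lambda^{-1}$ on $L^6$ and of $\nabla\Lambda^{-2}$ on $L^{6p/5}$. These give
\begin{equation}\label{eq:gradF}
\|\nabla F\|_{6/5}\les\big\||u|^{p-1}\nabla u\big\|_{6/5}\les\nu\|Z\|_6+\|u\|_{6p/5}^p.
\end{equation}
The last term equals $\|F\|_{6/5}$. The left side of \eqref{eq:Z} is finite for each $T$ by the local theory. For small $\nu$, we deduce from \eqref{eq:Z} and \eqref{eq:gradF} that $Z\in L^2L^6$ and $F\in L^2W^{1,6/5}$. By Lemma~\ref{lem:deriv}, $u$ scatters.

It remains to show that the stated values of $M_*$ cannot be increased. Let $\mu=-1$. A scattering solution has $\|u(t)\|_{p+1}\to0$ and $\int V|u(t)|^2\to0$, so its energy is nonnegative. Given $M>0$, define
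\[
u_\kappa=a_\kappa\psi e^{-\kappa|x|},
\]
with $a_\kappa>0$ chosen so that $\|u_\kappa\|_2^2=M$. As $\kappa\to0$, we have $a_\kappa^2=(1+o(1))M\kappa/2\pi$. By \eqref{eq:gs}, $\hh(u_\kappa)=\kappa^2M$. Hence $\|\nabla u_\kappa\|_2\to0$ by \eqref{eq:grad}. Since $\psi\in L^{p+1}$,
\[
\cE(u_\kappa)=\frac{\kappa^2M}2-\frac{\|\psi\|_{p+1}^{p+1}+o(1)}{p+1}\Big(\frac{M\kappa}{2\pi}\Big)^{\frac{p+1}2}.
\]
If $p<3$, this is negative for small $\kappa$, whatever the value of $M$. If $p=3$, it equals $\frac12\kappa^2M(1-M/m_*+o(1))$, which is negative for small $\kappa$ when $M>m_*$. Theorem~\ref{thm:main} is proved.\qed

\section{The Case of One Bound State}\label{sec:bound}

Let $\mu=1$ and $N(u)=|u|^{p-1}u$. Let $E_0<0$ be the eigenvalue belonging to $\chi$, and put $Y=\jx^{-2}H^2$. We recall the construction of the standing waves, which goes back to \cite{RW}.

The operator $H-E_0:Y\to\jx^{-2}L^2$ is Fredholm of index zero, with kernel spanned by $\chi$. The map $N$ is $C^1$ between the same spaces. By the implicit function theorem, the equation
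\[
(H-E)(\chi+\omega)+sN(\chi+\omega)=0,\qquad\omega\perp\chi,
\]
has a real $C^1$ solution $(\omega(s),E(s))\in Y\times\R$ for small $s$, starting from $(0,E_0)$. Define
\[
Q_\alpha=\alpha\big(\chi+\omega(|\alpha|^{p-1})\big),\qquad E_\alpha=E(|\alpha|^{p-1}).
\]
Then $HQ_\alpha+N(Q_\alpha)=E_\alpha Q_\alpha$ and $\la Q_\alpha,\chi\ra=\alpha$. Writing $\partial$ for the real differential in $\alpha$, we have
\begin{equation}\label{eq:Q}
\|Q_\alpha\|_Y+\|Q_\alpha\|_{W^{1,\infty}}\les|\alpha|,\qquad\|\partial(Q_\alpha-\alpha\chi)\|_Y\les|\alpha|^{p-1}.
\end{equation}
The $W^{1,\infty}$ bound comes from the equation. In addition, $|Q_\alpha|\gtrsim|\alpha|$ on any fixed ball when $\alpha$ is small, and $\|Q_\alpha\|_2$ is a strictly increasing function of $|\alpha|$.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $\|u_0\|_{H^1}\le\delta$. The conservation laws show that $u$ is global, with $\|u(t)\|_{H^1}\les\delta$. Set
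\[
Q=Q_{\alpha(t)},\qquad\eta=u-Q=P_c\eta,\qquad G=N(Q+\eta)-N(Q).
\]
If there is no eigenvalue, take $\alpha=0$ and $Q=0$ throughout. Pairing \eqref{eq:NLS} with $\chi$ gives $i\alpha'=E_\alpha\alpha+\la G,\chi\ra$. Since $\partial Q_\alpha[i\alpha]=iQ_\alpha$, it follows that
\[
i\eta_t=H\eta+P_cG+G_1,\qquad G_1=-i\,\partial(Q_\alpha-\alpha\chi)\big[-i\la G,\chi\ra\big].
\]
By \eqref{eq:Q}, $\|G_1\|_Y\les|\alpha|^{p-1}\|G\|_{6/5}$. Note that $Y\subset W^{1,6/5}$.

Let $W=(|Q|+|\eta|)^{p-1}$ and $\nu=\sup_t\|W\|_{3/2}\les\delta^{p-1}$. The monotonicity of $N$ gives
\[
|G|\les W|\eta|,\qquad\Re(G\bar\eta)\gtrsim W|\eta|^2.
\]
Define
\[
A=\int_0^T\!\!\int W|\eta|^2\,dx\,dt,\qquad B^2=\int_0^T|\alpha|^{p-1}\|\jx^{-2}\eta\|_2^2\,dt.
\]
Apply Theorem~\ref{thm:linear} to $\eta$, continued by the linear flow after time $T$. By \eqref{eq:Holder}, and since $\la P_cG,\eta\ra=\la G,\eta\ra$, there is $c_0>0$ such that
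\begin{equation}\label{eq:DJ}
D^2\les\delta^2+\nu A,\qquad J\ge c_0A-C(\nu A)^{1/2}B.
\end{equation}

To estimate $B$, fix a ball $\Omega$ on which $\psi\not\equiv0$. With $q$ as in \eqref{eq:local},
\[
\|\jx^{-2}\eta\|_2\les|q|+\|\jx^{-2}(\eta-q\psi)\|_2\les\|\eta\|_{L^2(\Omega)}+\|\jx^{-2}(\eta-q\psi)\|_2.
\]
On $\Omega$ we have $|\alpha|^{p-1}\les W$. Hence
\[
B^2\les A+D^2+J_-\les A+\delta^2+(\nu A)^{1/2}B,
\]
so that $B^2\les A+\delta^2$. Inserting this into \eqref{eq:DJ} and using \eqref{eq:key}, we get $A\les\delta^2+\nu^{1/2}(A+\delta^2)$. For small $\delta$,
\begin{equation}\label{eq:AB}
A+B^2\les\delta^2\quad\text{uniformly in }T.
\end{equation}
Theorem~\ref{thm:linear} now applies to $\eta$ on the whole half-line. It shows that $e^{-it\Delta}\eta(t)$ converges in $L^2$ to some $u_+$.

Since $p>2$, Young's inequality gives
\[
|\nabla G|\les W|\nabla\eta|+\big(W+|\nabla Q|^{p-1}\big)|\eta|.
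\]
Split $\eta$ as in \eqref{eq:split}, with $Z=H\Lambda^{-1}\eta$. The terms $W\nabla\Lambda^{-1}Z$ and $|\eta|^{p-1}\nabla\Lambda^{-2}\eta$ are estimated as in \eqref{eq:gradF}. For the terms $|Q|^{p-1}\nabla\Lambda^{-2}\eta$ and $|\nabla Q|^{p-1}\eta$, use the boundedness of $\nabla\Lambda^{-2}$ on $\jx^2L^2$ and the bound
\[
\big\|\jx^2(|Q|+|\nabla Q|)^{p-1}\big\|_3\les|\alpha|^{p-1},
\]
which follows from \eqref{eq:Q}. Altogether,
\[
\|P_cG+G_1\|_{W^{1,6/5}}\les\nu\|Z\|_6+\|W\eta\|_{6/5}+|\alpha|^{p-1}\|\jx^{-2}\eta\|_2.
\]
The last two terms are in $L^2(0,\infty)$, by \eqref{eq:Holder} and \eqref{eq:AB}. The first is absorbed by means of \eqref{eq:Z}, as in Section~\ref{sec:threshold}. Lemma~\ref{lem:deriv} gives $e^{-it\Delta}\eta(t)\to u_+$ in $H^1$.

Finally, $\eta(t)$ tends weakly to zero in $L^2$, while $Q_{\alpha(t)}$ stays in a compact set. Conservation of mass therefore gives
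\[
\|Q_{\alpha(t)}\|_2^2\to\|u_0\|_2^2-\|u_+\|_2^2.
\]
Since $\|Q_\alpha\|_2$ is strictly increasing in $|\alpha|$, the modulus $|\alpha(t)|$ converges.
\end{proof}

\end{document}
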